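\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem \ref{thm:split}}
\newtheorem*{theoremB}{Theorem \ref{thm:gap}}
\newtheorem*{theoremC}{Theorem \ref{thm:general}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\id}{I}
\DeclareMathOperator{\Span}{span}

\numberwithin{equation}{section}

\begin{document}

\title[Splitting of biharmonic pmc submanifolds]
{Splitting of biharmonic submanifolds with parallel mean curvature in $\mathbb{S}^n\times\mathbb{R}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


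\begin{abstract}
We prove that a proper-biharmonic submanifold with parallel mean curvature vector in $\mathbb{S}^n\times\mathbb{R}$, of any dimension and codimension, lies in a slice or is locally a vertical cylinder. This gives the gap theorem of Fetcu, Oniciuc and Rosenberg with the optimal constant, without completeness and without any bound on the second fundamental form. We also prove the splitting when $\mathbb{R}$ is replaced by a Euclidean or hyperbolic space of any dimension.
\end{abstract}

\maketitle

\section{Introduction}

A map $f:\Sigma\to\bar M$ between Riemannian manifolds is \textit{biharmonic} if it is critical, under compactly supported variations, for the integral of $|\tau(f)|^2$, where $\tau(f)=\trace\nabla df$ is its tension field. This variational problem goes back to Eells and Sampson \cite{ES}, and Jiang \cite{J} showed that its solutions are characterized by
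\begin{equation}\label{eq:tau2}
\tau_2(f)=\Delta\tau(f)-\trace\bar R(df,\tau(f))df=0.
\end{equation}
Our conventions are $\Delta=\trace\nabla^2$ and $\bar R(X,Y)=[\bar\nabla_X,\bar\nabla_Y]-\bar\nabla_{[X,Y]}$. A submanifold is \textit{proper-biharmonic} if its immersion solves \eqref{eq:tau2} and is not minimal. We are concerned with those whose mean curvature vector field $H$ is parallel in the normal bundle (pmc submanifolds).

In the unit sphere $\mathbb{S}^n$, the first examples are the minimal submanifolds of a small hypersphere $\mathbb{S}^{n-1}(2)$ of curvature $2$, found by Caddeo, Montaldo and Oniciuc \cite{CMO}. They have $|H|=1$. Balmu\c s and Oniciuc \cite{BO} proved that all other proper-biharmonic pmc submanifolds of dimension $m>2$ satisfy $|H|\leq\frac{m-2}{m}$. Wider gaps are known for complete hypersurfaces (see Nistor's paper \cite{N}) and for certain extrinsic products (see Andronic and Nistor's paper \cite{AN}).

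Fetcu, Oniciuc and Rosenberg \cite{FOR} took up the same question in $\mathbb{S}^n\times\mathbb{R}$. Combining a Simons type formula with the Omori-Yau maximum principle, they showed that a complete proper-biharmonic pmc submanifold $\Sigma^m$, $m\geq2$, with bounded second fundamental form and
$$
|H|^2>C(m)=\frac{(m-1)(m^2+4)+(m-2)\sqrt{(m-1)(m-2)(m^2+m+2)}}{2m^3}
$$
is minimal in a small hypersphere $\mathbb{S}^{n-1}(2)$ of a slice $\mathbb{S}^n\times\{t\}$. They also proved that a proper-biharmonic pmc submanifold lies in a slice or is a vertical cylinder in three special cases: for surfaces, for hypersurfaces, and when the shape operator $A_H$ is parallel.

Later work in this ambient space has dealt with low dimension or low codimension. For pmc submanifolds satisfying only the tangent part of \eqref{eq:tau2}, Fetcu, Oniciuc and Pinheiro \cite{FOP} treated surfaces, while Manfio, Turgay and Upadhyay \cite{MTU} studied codimension two and classified the $3$-dimensional ones in $\mathbb{S}^4\times\mathbb{R}$. For biharmonic hypersurfaces we refer to Fu, Maeta and Ou \cite{FMO}, and to Branding, Montaldo, Oniciuc and Ratto \cite{BMOR}. As far as we know, the gap theorem of \cite{FOR} has remained the best result for arbitrary dimension and codimension.

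In this paper we show that the alternative between slices and cylinders always holds, and we deduce the optimal gap. Neither statement needs a global hypothesis.

\begin{theoremA}
A submanifold $\Sigma^m$ of $\mathbb{S}^n\times\mathbb{R}$, with $m\geq2$, is proper-biharmonic and pmc if and only if either
\begin{enumerate}
\item it is a proper-biharmonic pmc submanifold of a slice; or
\item it is locally a vertical cylinder over a proper-biharmonic pmc submanifold of $\mathbb{S}^n$.
\end{enumerate}
In the second case, if $\Sigma^m$ is complete, then it is globally such a cylinder.
\end{theoremA}

\begin{theoremB}
Let $\Sigma^m$, $m\geq2$, be a proper-biharmonic pmc submanifold of $\mathbb{S}^n\times\mathbb{R}$. Then
$$
|H|\in\Big(0,\frac{m-2}{m}\Big]\cup\Big\{\frac{m-1}{m},1\Big\}.
$$
Moreover,
\begin{enumerate}
\item $|H|=1$ if and only if $\Sigma^m$ is minimal in a small hypersphere $\mathbb{S}^{n-1}(2)$ of a slice;
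\item $|H|=\frac{m-1}{m}$ if and only if $\Sigma^m$ is locally a vertical cylinder over a minimal submanifold of $\mathbb{S}^{n-1}(2)$;
\item for $m\geq3$, $|H|=\frac{m-2}{m}$ if and only if $\Sigma^m$ lies in a slice and is locally a product $\Sigma_0^{m-1}\times\mathbb{S}^1(2)$, with $\Sigma_0^{m-1}$ minimal in $\mathbb{S}^{n-2}(2)$.
\end{enumerate}
\end{theoremB}

Thus $C(m)$ can be lowered to $\big(\frac{m-1}{m}\big)^2$, and the cylinder $\mathbb{S}^{m-1}(2)\times\mathbb{R}$ shows that it cannot be lowered further. The splitting persists for a larger second factor. We denote by $M^k(c)$ the simply connected space form of curvature $c$.

\begin{theoremC}
A submanifold $\Sigma^m$ of $\mathbb{S}^n\times M^k(c)$, with $m\geq2$ and $c\leq0$, is proper-biharmonic and pmc if and only if it is locally the product of a proper-biharmonic pmc submanifold of $\mathbb{S}^n$ and a minimal submanifold of $M^k(c)$. In this case $|H|\in\big(0,\frac{m-2}{m}\big]\cup\big\{\frac{m-1}{m},1\big\}$.
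\end{theoremC}

Both the splitting and the gap fail if one only assumes that $|H|$ is constant, and the splitting fails for $c>0$ (see Remarks \ref{rem:cmc} and \ref{rem:positive}). Our theorems reduce the classification in these products to the classification in the sphere. We do not solve the latter problem, and so we do not determine which values below $\frac{m-2}{m}$ are taken by $|H|$.

The idea of the proof is to view $H/|H|$ as a Gauss map with values in $\mathbb{S}^n$. This map is constant along the gradient lines of the height function. We describe such a line by means of the second fundamental form of the Gauss image, in the spirit of the Gauss parametrization of Dajczer and Gromoll \cite{DG}. Biharmonicity then says that the projection of the line to $\mathbb{S}^n$ satisfies a fixed algebraic equation. We show that this equation has finitely many solutions, so the line is vertical.

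\section{Preliminaries}

All submanifolds are smooth, connected and immersed. Let $M^k$ be a Riemannian manifold and let
$$
f=(x,y):\Sigma^m\to\bar M=\mathbb{S}^n\times M^k
$$
be an isometric immersion, with second fundamental form $\sigma=(\sigma_1,\sigma_2)$ and mean curvature vector field $H=\frac1m\trace\sigma$. If a star denotes the adjoint, then
\begin{equation}\label{eq:isom}
dx^*dx+dy^*dy=\id.
\end{equation}

\begin{definition}
We say that $\Sigma^m$ is \textit{locally a product} if each of its points has a neighborhood that $f$ maps diffeomorphically onto $\Sigma_1^{\ell}\times\Sigma_2^{m-\ell}$, for some submanifolds $\Sigma_1^{\ell}\subset\mathbb{S}^n$ and $\Sigma_2^{m-\ell}\subset M^k$. If $M^k=\mathbb{R}$ and $\Sigma_2$ is an interval, we say that $\Sigma^m$ is \textit{locally a vertical cylinder} over $\Sigma_1$. Points and open subsets of $M^k$ count as minimal submanifolds.
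\end{definition}

\begin{remark}\label{rem:product}
For a product immersion, $\tau$, $\tau_2$ and the normal connection are computed factor by factor. Hence, if $\Sigma_2$ is minimal, then $\Sigma_1^{\ell}\times\Sigma_2^{m-\ell}$ is pmc, or proper-biharmonic, exactly when $\Sigma_1$ is. Its mean curvature vector field is $\frac{\ell}{m}(H_1,0)$, where $H_1$ is that of $\Sigma_1$.
\end{remark}

Suppose now that $\Sigma^m$ is pmc and not minimal. Throughout the paper we write
$$
\eta=\frac{H}{|H|}=(\eta_1,\eta_2),\qquad A=A_{\eta},\qquad\mu=\trace A=m|H|,
$$
so that $\mu$ is a positive constant and $\tau(f)=\mu\eta$. The Weingarten equation splits as
\begin{equation}\label{eq:wein}
\nabla_X\eta_1=-dx(AX),\qquad\nabla_X\eta_2=-dy(AX).
\end{equation}
Differentiating it, we get the Codazzi and Ricci equations for $\eta$,
\begin{equation}\label{eq:CR}
\bar R(X,Y)\eta=(\nabla_YA)X-(\nabla_XA)Y+\sigma(AX,Y)-\sigma(X,AY).
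\end{equation}
In particular, if $\bar R(X,Y)\eta=0$ for all tangent $X$ and $Y$, then
\begin{equation}\label{eq:cod}
(\nabla_XA)Y=(\nabla_YA)X\quad\textnormal{and}\quad\sigma(AX,Y)=\sigma(X,AY).
\end{equation}
The second relation implies that $\sigma(X,Y)=0$ whenever $X$ and $Y$ are eigenvectors of $A$ with different eigenvalues.

Put $\mathcal{R}=\trace\bar R(\eta,\cdot)\cdot$, the trace being taken over $T\Sigma$. Tracing the tangent part of \eqref{eq:CR} gives $\Div A=-\mathcal{R}^{\top}$. We also have $\Delta\eta=-\Div A-\trace\sigma(\cdot,A\cdot)$ and $\tau_2(f)=\mu(\Delta\eta+\mathcal{R})$. We thus recover the known fact (see \cite{FOR}) that biharmonicity is equivalent to either one of the equations
\begin{equation}\label{eq:bih}
\Delta\eta=-\mathcal{R},\qquad\trace\sigma(\cdot,A\cdot)=\mathcal{R}.
\end{equation}
When they hold, $\mathcal{R}$ is normal to $\Sigma^m$ and $|A|^2=\langle\mathcal{R},\eta\rangle$.

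Since $\eta$ is normal, we can define a tangent vector field by
$$
W=dx^*\eta_1=-dy^*\eta_2.
$$
If $M^k=M^k(c)$, the expression of the curvature tensor of a space form yields
\begin{equation}\label{eq:calR}
\mathcal{R}=\Big(|dx|^2\eta_1-dx(W),\ c\big(|dy|^2\eta_2+dy(W)\big)\Big).
\end{equation}

We shall need two results from the literature. The first one collects the known facts about the sphere.

\begin{theorem}[\cite{BMO,BO,CMO,O}]\label{thm:sphere}
Let $\Sigma^{\ell}$ be a proper-biharmonic pmc submanifold of $\mathbb{S}^n$. Then either $|H|=1$ and $\Sigma^{\ell}$ is minimal in a small hypersphere $\mathbb{S}^{n-1}(2)$, or $\ell\geq3$ and $|H|\leq\frac{\ell-2}{\ell}$. If $|H|=\frac{\ell-2}{\ell}$, then $\Sigma^{\ell}$ is locally a product $\Sigma_0^{\ell-1}\times\mathbb{S}^1(2)$, with $\Sigma_0^{\ell-1}$ minimal in $\mathbb{S}^{n-2}(2)$.

Conversely, the minimal submanifolds of $\mathbb{S}^{n-1}(2)$ and, for $\ell\geq3$, these products are proper-biharmonic and pmc, with $|H|=1$ and $|H|=\frac{\ell-2}{\ell}$, respectively.
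\end{theorem}

The case $\ell=2$ is in \cite{BMO} and the case $\ell\geq3$ is in \cite{BO}. For $\ell=1$, equation \eqref{eq:bih} gives directly $|H|^2=|A|^2=1$. The second result is a special case of Chevalley's theorem on constructible sets.

\begin{theorem}[{\cite[Chapter I, \S8]{M}}]\label{thm:chev}
The image of an algebraic subset of $\mathbb{C}^N$ under a polynomial function $\mathbb{C}^N\to\mathbb{C}$ is finite or has finite complement.
\end{theorem}

\section{A splitting criterion for pmc submanifolds in $\mathbb{S}^n\times M^k$}

We begin with the algebraic part of the argument. Proving finiteness by showing that complex solutions cannot escape to infinity is a familiar strategy, used for instance for central configurations in \cite{AK}. Below, $a\cdot z$ is the complex bilinear extension of the Euclidean inner product, and $|z|$ is the Hermitian norm.

\begin{lemma}\label{lem:finite}
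Let $a_1,\ldots,a_r\in\mathbb{R}^d$ and $\mu>0$. Then there are only finitely many $z\in\mathbb{C}^d$ such that $a_i\cdot z\neq0$ for all $i$ and
\begin{equation}\label{eq:alg}
\mu z=\sum_{i=1}^r\frac{a_i}{(a_i\cdot z)^2}.
\end{equation}
\end{lemma}

\begin{proof}
For $I\subset\{1,\ldots,r\}$, let $P_I$ be the orthogonal projection of $\mathbb{R}^d$ onto the orthogonal complement of $\Span\{a_i:i\in I\}$. The linear map $z\mapsto\big(P_Iz,(a_i\cdot z)_{i\in I}\big)$ is injective on $\mathbb{R}^d$. As it has real coefficients, its complex linear extension is injective too. Hence there is a constant $K$ such that
$$
|z|\leq K\Big(|P_Iz|+\sum_{i\in I}|a_i\cdot z|\Big)
$$
for all $z\in\mathbb{C}^d$ and for each of the finitely many subsets $I$.

Given a solution $z$, choose $I=\{i:|a_i\cdot z|\leq1\}$. Applying $P_I$ to \eqref{eq:alg} removes the terms with $i\in I$, so $\mu|P_Iz|\leq\sum_{i\notin I}|a_i|$. Therefore
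$$
|z|\leq K\Big(\frac1\mu\sum_{i=1}^r|a_i|+r\Big),
$$
and the set of solutions is bounded.

This set is the projection to $\mathbb{C}^d$ of the algebraic set
$$
\Big\{(z,w)\in\mathbb{C}^d\times\mathbb{C}^r:\ w_i(a_i\cdot z)=1\ \textnormal{for all}\ i,\quad\mu z=\sum_{i=1}^rw_i^2a_i\Big\}.
$$
Each coordinate of $z$ is bounded on it, and so takes finitely many values by Theorem \ref{thm:chev}.
\end{proof}

Recall that, for any symmetric tensor field $A$, there is an open dense set on which the rank of $A$ and the multiplicities of its eigenvalues are locally constant. There the eigenvalues and the eigendistributions are smooth. The next lemma is a standard type of computation with Codazzi tensors (compare \cite[Chapter 16]{B}).

\begin{lemma}\label{lem:cod}
Let $A$ be a symmetric tensor field satisfying $(\nabla_XA)Y=(\nabla_YA)X$, whose eigenvalues have constant multiplicities. Let $Z$ be a nowhere vanishing gradient vector field such that $AZ=\lambda Z$, with $X(\lambda)=0$ for all $X\perp Z$.
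\begin{enumerate}
\item The eigendistribution $D$ of any eigenvalue $\beta\neq\lambda$ is parallel along the integral curves of $Z$, and $\nabla_XZ=\frac{Z(\beta)}{\lambda-\beta}X$ for $X\in D$.
\item If $Z(\lambda)\neq0$, then $\lambda$ is a simple eigenvalue.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $QX=\nabla_XZ$ is symmetric, and
\begin{equation}\label{eq:ZA}
(\nabla_ZA)X=(\nabla_XA)Z=X(\lambda)Z+(\lambda\id-A)QX.
\end{equation}
Both $\nabla_ZA$ and $X\mapsto X(\lambda)Z$ are symmetric, the latter because $\grad\lambda$ is a multiple of $Z$. Thus $AQ$ is symmetric, which means that $Q$ commutes with $A$. For a section $X$ of $D$, equation \eqref{eq:ZA} reads
$$
Z(\beta)X+(\beta\id-A)\nabla_ZX=(\lambda-\beta)QX.
$$
The second term on the left is orthogonal to $D$, while the other two terms belong to $D$. Hence it vanishes, and (1) follows.

If $\lambda$ is not simple, take a local unit vector field $X\perp Z$ with $AX=\lambda X$. Then \eqref{eq:ZA} gives $Z(\lambda)=\langle(\nabla_ZA)X,X\rangle=0$, which proves (2).
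\end{proof}

We can now prove the criterion on which all our results rest.

\begin{proposition}\label{prop:split}
Let $M^k$ be any Riemannian manifold and let $\Sigma^m$ be a non-minimal pmc submanifold of $\mathbb{S}^n\times M^k$ such that
\begin{equation}\label{eq:hyp}
\eta_2=0\quad\textnormal{and}\quad\trace\sigma(\cdot,A\cdot)=|A|^2\eta.
\end{equation}
Then $\Sigma^m$ is locally a product $\Sigma_1^{\ell}\times\Sigma_2^{m-\ell}$, where $\Sigma_2$ is minimal in $M^k$ and the integer $\ell\geq1$ does not depend on the point.
\end{proposition}

\begin{proof}
Since $\eta_2=0$, we have $\langle dx(X),\eta_1\rangle=0$ for every tangent vector $X$. It follows that $\bar R(X,Y)\eta=0$, so \eqref{eq:cod} holds and $\Div A=\grad\trace A=0$.

We regard $x$ as a map into $\mathbb{R}^{n+1}$, and we denote by $G:\Sigma^m\to\mathbb{S}^n\subset\mathbb{R}^{n+1}$ the map defined by the unit vector $\eta_1$. Equations \eqref{eq:wein} become
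\begin{equation}\label{eq:dG}
dG=-dx\circ A,\qquad dy\circ A=0.
\end{equation}
The second one and \eqref{eq:isom} give
\begin{equation}\label{eq:metric}
\langle dx(AX),dx(Y)\rangle=\langle AX,Y\rangle.
\end{equation}
In particular, $|dG(X)|=|AX|$. The Hessian of the $\mathbb{R}^{n+1}$-valued function $x$ is
\begin{equation}\label{eq:hess}
\nabla^2x(X,Y)=\sigma_1(X,Y)-\langle dx(X),dx(Y)\rangle x.
\end{equation}
From $\Div A=0$ and \eqref{eq:hyp}--\eqref{eq:hess}, the Laplacian of the $\mathbb{R}^{n+1}$-valued function $G$ is
\begin{equation}\label{eq:DeltaG}
\Delta G=-\trace\nabla^2x(\cdot,A\cdot)=-|A|^2G+\mu x.
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
dx\circ dy^*=0.
\end{equation}
By continuity, it suffices to prove this at a point $p$ having a neighborhood $U$ on which $A$ has constant rank $r$ and eigenvalues of constant multiplicities. Note that $r\geq1$, as $\mu>0$. Let $V\in T_{y(p)}M^k$ be such that $dy^*V\neq0$ at $p$. Choose a function $\varphi$ on $M^k$ with gradient $V$ at $y(p)$, and set $Z=\grad(\varphi\circ y)$. Then $Z(p)=dy^*V$, and $AZ=0$ by \eqref{eq:dG}.

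The map $G$ has constant rank $r$ on $U$. After shrinking $U$, we may assume that $Z$ has no zeros there and that $L=G(U)$ is an embedded $r$-dimensional submanifold of $\mathbb{S}^n$. Let $\delta(s)$ be the integral curve of $Z$ in $U$ with $\delta(0)=p$. Since $dG(Z)=0$, the map $G$ sends the whole curve $\delta$ to a single point $q\in L$.

By Lemma \ref{lem:cod}, applied with $\lambda=0$, there are parallel orthonormal vector fields $E_1,\ldots,E_r$ along $\delta$ such that $AE_i=\lambda_i(s)E_i$, with $\lambda_i(s)\neq0$. We have $\sigma(Z,E_i)=0$ by \eqref{eq:cod}, and $\langle dx(Z),dx(E_i)\rangle=0$ by \eqref{eq:metric}. Equation \eqref{eq:hess} then shows that the vectors
$$
e_i=dx(E_i)\in\mathbb{R}^{n+1}
$$
do not depend on $s$. As $dG(E_i)=-\lambda_ie_i$, they belong to $T_qL$. If $\alpha$ is the second fundamental form of $L$ in $\mathbb{S}^n$ at the point $q$, then the vectors
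$$
a_i=\alpha(e_i,e_i)\in\mathbb{R}^{n+1}
$$
do not depend on $s$ either.

Let $\Pi$ be the orthogonal projection of $\mathbb{R}^{n+1}$ onto $(\mathbb{R}q\oplus T_qL)^{\perp}$, the normal space of $L$ in $\mathbb{S}^n$ at $q$. At every point of $\delta$, the chain rule gives
\begin{equation}\label{eq:chain}
\Pi\big(\nabla^2G(X,Y)\big)=\alpha(dG(X),dG(Y)).
\end{equation}
Also, $\langle x,G\rangle=0$ and $\langle x,dG(X)\rangle=0$ on $\Sigma^m$, so $\Pi x=x$ along $\delta$. We apply $\Pi$ to \eqref{eq:DeltaG} and recall that $dG$ vanishes on $\ker A$. This yields
$$
\mu x=\sum_{i=1}^r\lambda_i^2a_i\quad\textnormal{along}\ \delta.
$$
On the other hand, differentiating $\langle x,dG\rangle=0$ and using \eqref{eq:chain}, we find
$$
\lambda_i^2\langle a_i,x\rangle=\langle\nabla^2G(E_i,E_i),x\rangle=-\langle dG(E_i),dx(E_i)\rangle=\lambda_i,
$$
that is, $\langle a_i,x\rangle=1/\lambda_i$. Hence $x(\delta(s))$ solves \eqref{eq:alg} for every $s$. By Lemma \ref{lem:finite}, the curve $x\circ\delta$ is constant. So $dx(Z(p))=0$, and \eqref{eq:claim} is proved.

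Now \eqref{eq:isom} and \eqref{eq:claim} show that $dx^*dx$ and $dy^*dy$ are complementary orthogonal projections. Their ranks equal their traces, so they are constant, say $\ell$ and $m-\ell$. By the constant rank theorem, $x$ and $y$ map a small neighborhood of any point into embedded submanifolds $\Sigma_1^{\ell}$ and $\Sigma_2^{m-\ell}$. The immersion $f$ is then a local diffeomorphism into the $m$-dimensional manifold $\Sigma_1\times\Sigma_2$. Finally, $\Sigma_2$ is minimal because $\eta_2=0$, and $\ell\geq1$ because $H\neq0$.
\end{proof}

\section{The sharp gap for biharmonic pmc submanifolds in $\mathbb{S}^n\times\mathbb{R}$}

In $\mathbb{S}^n\times\mathbb{R}$, conditions \eqref{eq:hyp} were derived from biharmonicity in \cite{FOR}. We give a proof in the more general form needed in the last section. We regard $\mathbb{R}$ as $M^1(0)$.

\begin{lemma}\label{lem:W}
Let $\Sigma^m$, $m\geq2$, be a proper-biharmonic pmc submanifold of $\mathbb{S}^n\times M^k(c)$, with $c\leq0$.
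\begin{enumerate}
\item If $k=1$ or $c<0$, then $W=0$ everywhere. In all cases, $dx$ has rank one wherever $W\neq0$.
\item If $W=0$ everywhere, then \eqref{eq:hyp} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the non-negative functions
$$
F_1=|dx|^2|W|^2-|dx(W)|^2,\qquad F_2=|dy|^2|W|^2-|dy(W)|^2.
$$
By \eqref{eq:isom}, $F_1+F_2=(m-1)|W|^2$. Since $\mathcal{R}$ is normal, \eqref{eq:calR} gives
$$
0=\langle\mathcal{R},df(W)\rangle=F_1-cF_2,
$$
and then $F_1=0$ and $cF_2=0$. If $k=1$, then $W$ is a multiple of $\grad y$, so $F_2=0$. Thus $W=0$ when $k=1$ or $c<0$. In general, at a point where $W\neq0$, the equality $F_1=0$ means that $dx$ vanishes on $W^{\perp}$, while $\langle dx(W),\eta_1\rangle=|W|^2\neq0$. This proves (1).

Assume that $W=0$. From \eqref{eq:wein} we get $X(|\eta_2|^2)=2\langle AX,W\rangle=0$, and from \eqref{eq:bih} and \eqref{eq:calR} we get $\Delta\eta_2=-c|dy|^2\eta_2$. Therefore
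$$
0=\frac12\Delta|\eta_2|^2=|\nabla\eta_2|^2-c|dy|^2|\eta_2|^2,
$$
and so $\nabla\eta_2=0$. It follows that
$$
0=\Div(dy^*\eta_2)=\langle\tau(y),\eta_2\rangle=\mu|\eta_2|^2.
$$
Hence $\eta_2=0$ and $\mathcal{R}=|dx|^2\eta$. By \eqref{eq:bih}, $\trace\sigma(\cdot,A\cdot)$ is a multiple of $\eta$, and its inner product with $\eta$ is $|A|^2$.
\end{proof}

\begin{theorem}\label{thm:split}
A submanifold $\Sigma^m$ of $\mathbb{S}^n\times\mathbb{R}$, with $m\geq2$, is proper-biharmonic and pmc if and only if either
\begin{enumerate}
\item it is a proper-biharmonic pmc submanifold of a slice; or
\item it is locally a vertical cylinder over a proper-biharmonic pmc submanifold of $\mathbb{S}^n$.
\end{enumerate}
In the second case, if $\Sigma^m$ is complete, then it is globally such a cylinder.
\end{theorem}

\begin{proof}
Let $\Sigma^m$ be proper-biharmonic and pmc. By Lemma \ref{lem:W} and Proposition \ref{prop:split}, it is locally a product, with $\ell=m$ or $\ell=m-1$. If $\ell=m$, then $y$ is constant and $\Sigma^m$ lies in a slice. If $\ell=m-1$, then it is locally a vertical cylinder. Remark \ref{rem:product} gives the properties of the spherical factor, as well as the converse.

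In the second case, $T=\grad y$ is a parallel unit vector field with $dx(T)=0$. If $\Sigma^m$ is complete, the flow of $T$ defines an isometry from $y^{-1}(0)\times\mathbb{R}$ onto $\Sigma^m$, under which $f$ becomes $(p,t)\mapsto(x(p),t)$.
\end{proof}

\begin{theorem}\label{thm:gap}
Let $\Sigma^m$, $m\geq2$, be a proper-biharmonic pmc submanifold of $\mathbb{S}^n\times\mathbb{R}$. Then
$$
|H|\in\Big(0,\frac{m-2}{m}\Big]\cup\Big\{\frac{m-1}{m},1\Big\}.
$$
Moreover,
\begin{enumerate}
\item $|H|=1$ if and only if $\Sigma^m$ is minimal in a small hypersphere $\mathbb{S}^{n-1}(2)$ of a slice;
\item $|H|=\frac{m-1}{m}$ if and only if $\Sigma^m$ is locally a vertical cylinder over a minimal submanifold of $\mathbb{S}^{n-1}(2)$;
\item for $m\geq3$, $|H|=\frac{m-2}{m}$ if and only if $\Sigma^m$ lies in a slice and is locally a product $\Sigma_0^{m-1}\times\mathbb{S}^1(2)$, with $\Sigma_0^{m-1}$ minimal in $\mathbb{S}^{n-2}(2)$.
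\end{enumerate}
\end{theorem}

\begin{proof}
We consider the two cases of Theorem \ref{thm:split}. If $\Sigma^m$ lies in a slice, then Theorem \ref{thm:sphere} gives $|H|=1$ or $|H|\leq\frac{m-2}{m}$. Otherwise $\Sigma^m$ is locally a cylinder over some $\Sigma_1^{m-1}$, and $|H|=\frac{m-1}{m}|H_1|$. Applying Theorem \ref{thm:sphere} to $\Sigma_1$, we obtain
\begin{equation}\label{eq:cyl}
|H|=\frac{m-1}{m},\qquad\textnormal{or}\qquad m\geq4\ \textnormal{ and }\ |H|\leq\frac{m-3}{m}.
\end{equation}
Thus the values $1$ and $\frac{m-2}{m}$ occur only in slices, and the value $\frac{m-1}{m}$ occurs only for cylinders with $|H_1|=1$. The three characterizations now follow from Theorem \ref{thm:sphere}.
\end{proof}

From \eqref{eq:cyl} and the equality case of Theorem \ref{thm:sphere}, we also get the following result. For $m=2$ it recovers the classification of surfaces in \cite{FOR}.

\begin{corollary}
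Let $\Sigma^m$ be a proper-biharmonic pmc submanifold of $\mathbb{S}^n\times\mathbb{R}$ that does not lie in a slice. If $m\in\{2,3\}$, or if $m\geq4$ and $|H|>\frac{m-3}{m}$, then $\Sigma^m$ is locally a vertical cylinder over a minimal submanifold of $\mathbb{S}^{n-1}(2)$. If $m\geq4$ and $|H|=\frac{m-3}{m}$, then it is locally a vertical cylinder over $\Sigma_0^{m-2}\times\mathbb{S}^1(2)$, with $\Sigma_0^{m-2}$ minimal in $\mathbb{S}^{n-2}(2)$.
\end{corollary}

\begin{remark}
The values $1$, $\frac{m-1}{m}$, $\frac{m-2}{m}$ and $\frac{m-3}{m}$, whenever positive, are attained in $\mathbb{S}^{m+1}\times\mathbb{R}$ by
$$
\mathbb{S}^m(2),\quad\mathbb{S}^{m-1}(2)\times\mathbb{R},\quad\mathbb{S}^{m-1}(2)\times\mathbb{S}^1(2),\quad\mathbb{S}^{m-2}(2)\times\mathbb{S}^1(2)\times\mathbb{R},
$$
respectively. Hence all the constants above are optimal, even among complete submanifolds with bounded second fundamental form.
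\end{remark}

\begin{remark}\label{rem:cmc}
The condition $\nabla^{\perp}H=0$ cannot be replaced by the constancy of $|H|$. To see this, we use harmonic maps of constant energy density into a small hypersphere, as in Loubeau and Oniciuc's paper \cite{LO}. For $b\in(0,1)$, put $\varepsilon=m-b^2$ and $\omega=\sqrt{2\varepsilon}$, and define $\phi:\mathbb{R}^m\to\mathbb{S}^{2m-1}\subset\mathbb{C}^m$ by
$$
\phi(t)=\frac{1}{\sqrt{\varepsilon}}\Big(\sqrt{1-b^2}\,e^{i\omega t_1},e^{i\omega t_2},\ldots,e^{i\omega t_m}\Big).
$$
Then $x=\frac{1}{\sqrt2}(\phi,1)$ and $y=bt_1$ define an isometric immersion $f$ of $\mathbb{R}^m$ into $\mathbb{S}^{2m}\times\mathbb{R}$, with $|\sigma|$ constant. We have $\tau(y)=0$ and $\tau(x)=\varepsilon\zeta$, where $\zeta=\frac{1}{\sqrt2}(-\phi,1)$. Since $\nabla\zeta=-dx$ and $|dx|^2=\varepsilon$, we get
$$
\Delta\zeta=-\varepsilon\zeta=\trace\bar R(df,\zeta)df,
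$$
and $f$ is proper-biharmonic. It has $|\grad y|=b\in(0,1)$, so it does not split, and $|H|=1-\frac{b^2}{m}$ takes every value in $\big(\frac{m-1}{m},1\big)$ as $b$ varies.
\end{remark}

\section{Biharmonic pmc submanifolds in $\mathbb{S}^n\times\mathbb{R}^k$ and $\mathbb{S}^n\times\mathbb{H}^k$}

Lemma \ref{lem:W} leaves one possibility open: the second factor is flat and a piece of $\Sigma^m$ projects onto a curve in $\mathbb{S}^n$. We deal with it by continuing the solution of a system of ordinary differential equations, so the submanifold itself need not be complete.

\begin{lemma}\label{lem:flat}
If $\Sigma^m$, $m\geq2$, is a proper-biharmonic pmc submanifold of $\mathbb{S}^n\times\mathbb{R}^k$, then $W=0$.
\end{lemma}

\begin{proof}
Assume the contrary, and work on a small open set where $W$ has no zeros and the eigenvalues of $A$ have constant multiplicities. By Lemma \ref{lem:W}, $dx$ has rank one. We can therefore write $x=\gamma\circ s$, where $\gamma$ is a unit speed curve in $\mathbb{S}^n$ and $s$ is a real valued submersion with connected level sets $L_s$. We may assume that $s(p)=0$ at some point $p$. Since $dx$ has rank one and $\mathbb{R}^k$ is flat, $\bar R(X,Y)=0$ for tangent $X$ and $Y$, and \eqref{eq:cod} holds.

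\medskip
\noindent\textbf{Step I: the component in $\mathbb{S}^n$.} Define $\lambda>0$ and $a$ by $|\grad s|^2=\mu\lambda$ and $\Delta s=\mu a$. From $\tau(x)=\mu\eta_1$ and \eqref{eq:calR}, we get
$$
\eta_1=a\gamma'+\lambda\nabla_{\gamma'}\gamma',\qquad W=a\grad s,\qquad\mathcal{R}=(\mu\lambda^2\nabla_{\gamma'}\gamma',0).
$$
In particular $a\neq0$. If $\kappa(s)$ is the curvature of $\gamma$, then
\begin{equation}\label{eq:normA}
|A|^2=\langle\mathcal{R},\eta\rangle=\mu\kappa^2\lambda^3.
\end{equation}
Thus $\kappa>0$, and $\nabla_{\gamma'}\gamma'=\kappa\nu$ for a unit vector field $\nu$ along $\gamma$. By \eqref{eq:wein},
\begin{equation}\label{eq:eta1}
\nabla_X\eta_1=-\langle A\grad s,X\rangle\gamma'.
\end{equation}
The components of this equation along $\nu$ and $\gamma'$ are
$$
d(\kappa\lambda)=-\kappa a\,ds,\qquad A\grad s=\kappa^2\lambda\grad s-\grad a.
$$
Hence $\lambda$ and $a$ are functions of $s$, and $A\grad s=\beta\grad s$, with $\beta=\kappa^2\lambda-a'$. Taking the divergence in \eqref{eq:eta1} and using $\Delta\eta=-\mathcal{R}$, we obtain
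$$
\Div(\beta\grad s)\gamma'+\mu\lambda\beta\kappa\nu=\mu\lambda^2\kappa\nu.
$$
It follows that $\beta=\lambda$ and
\begin{equation}\label{eq:div}
0=\Div(\lambda\grad s)=\mu\lambda(\lambda'+a).
\end{equation}
So $a=-\lambda'$, and then $(\kappa\lambda)'=-\kappa a$ shows that $\kappa$ is constant. We conclude that
\begin{equation}\label{eq:lambda}
\lambda''=(1-\kappa^2)\lambda,\qquad\lambda'\neq0.
\end{equation}

\medskip
\noindent\textbf{Step II: the component in $\mathbb{R}^k$.} The vector field $Z=\frac{1}{\mu\lambda}\grad s$ is the gradient of a function of $s$, and it satisfies
$$
Z(s)=1,\qquad AZ=\lambda Z,\qquad|Z|^2=\frac{1}{\mu\lambda},\qquad\nabla_ZZ=-\frac{\lambda'}{2\lambda}Z.
$$
By Lemma \ref{lem:cod}, the eigenvalue $\lambda$ is simple. By the same lemma, along any integral curve of $Z$ starting on $L_0$ there is a parallel orthonormal frame $E_1,\ldots,E_{m-1}$ of $Z^{\perp}$ such that
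$$
AE_i=\lambda_iE_i,\qquad\nabla_{E_i}Z=\frac{\rho_i'}{\rho_i}E_i,
$$
for some positive functions $\rho_i(s)$ with $\rho_i(0)=1$. The local flow $\Phi_s$ of $Z$ then satisfies $d\Phi_s(E_i(0))=\rho_i(s)E_i(s)$, as both sides solve $\nabla_ZY=\nabla_YZ$. Equation \eqref{eq:div} says that $\Div(\lambda^2Z)=0$, that is,
\begin{equation}\label{eq:vol}
\sum_{i=1}^{m-1}\frac{\rho_i'}{\rho_i}=-\frac{3\lambda'}{2\lambda}.
\end{equation}

Since $dx$ vanishes on $Z^{\perp}$, the restriction of $y$ to each $L_s$ is an isometric immersion. By \eqref{eq:cod} we have $\sigma(Z,E_i)=0$, so $dy(E_i)$ is constant along the integral curve. The immersions $y_s=y\circ\Phi_s$ of a neighborhood of $p$ in $L_0$ therefore have the same normal spaces for all small $s$, and
$$
dy_s(E_i(0))=\rho_i(s)\,dy_0(E_i(0)).
$$
Their second fundamental forms $\alpha_s$ satisfy $\langle\alpha_s(X,X),V\rangle=-\langle dy_s(X),dV(X)\rangle$ for any common normal vector field $V$. Hence
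$$
\alpha_s(E_i(0),E_i(0))=\rho_i(s)b_i,\quad\textnormal{where}\quad b_i=\alpha_0(E_i(0),E_i(0)).
$$
From now on we stay on the integral curve through $p$, so that the $b_i$ are fixed vectors of $\mathbb{R}^k$. We have shown that the second fundamental form of $y|_{L_s}$ takes the value $b_i/\rho_i$ on $(E_i(s),E_i(s))$.

The $\mathbb{R}^k$-valued functions $u=\eta_2$ and $v=dy(Z)$ are normal to $y|_{L_s}$, because $W$ and $Z$ are orthogonal to $L_s$. Their derivatives in the direction $E_i$ are $-\lambda_i\,dy(E_i)$ and $(\rho_i'/\rho_i)\,dy(E_i)$, respectively. Consequently,
\begin{equation}\label{eq:bi}
\lambda_i=\frac{\langle b_i,u\rangle}{\rho_i},\qquad\rho_i'=-\langle b_i,v\rangle.
\end{equation}
Moreover, the Hessian of $y$ on $\Sigma^m$ satisfies
$$
\nabla^2y(Z,Z)=v'+\frac{\lambda'}{2\lambda}v,\qquad\nabla^2y(E_i,E_i)=\frac{b_i}{\rho_i}+\mu\lambda\frac{\rho_i'}{\rho_i}v.
$$
We insert these expressions in $\Delta y=\mu u$ and use \eqref{eq:vol}. Together with \eqref{eq:wein} and \eqref{eq:bi}, this gives the system
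\begin{equation}\label{eq:ode}
\lambda v'=\lambda'v+u-\frac1\mu\sum_{i=1}^{m-1}\frac{b_i}{\rho_i},\qquad u'=-\lambda v,\qquad\rho_i'=-\langle b_i,v\rangle.
\end{equation}
From $|Z|^2=1+|v|^2$, \eqref{eq:vol}, \eqref{eq:normA} and \eqref{eq:bi}, our solution also satisfies, for small $s$,
\begin{equation}\label{eq:int}
\begin{gathered}
\mu\lambda(1+|v|^2)=1,\qquad\lambda^3\prod_{i=1}^{m-1}\rho_i^2=\lambda(0)^3,\\
\lambda^2+\sum_{i=1}^{m-1}\frac{\langle b_i,u\rangle^2}{\rho_i^2}=\mu\kappa^2\lambda^3.
\end{gathered}
\end{equation}

\medskip
\noindent\textbf{Step III: continuation.} Extend $\lambda$ to $\mathbb{R}$ as a solution of the linear equation in \eqref{eq:lambda}. Then \eqref{eq:ode} is a real analytic system on the open set
$$
\mathcal{O}=\{(s,u,v,\rho_1,\ldots,\rho_{m-1}):\lambda(s)>0,\ \rho_i>0\ \textnormal{for all}\ i\}.
$$
Let $J$ be the maximal interval to which our solution extends within $\mathcal{O}$. The solution is analytic, so the identities \eqref{eq:int} hold on all of $J$. The first and the third imply
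\begin{equation}\label{eq:bounds}
\frac{1}{\mu\kappa^2}\leq\lambda\leq\frac1\mu\quad\textnormal{and}\quad|v|\leq\kappa\quad\textnormal{on}\ J.
\end{equation}
By \eqref{eq:ode}, $u$ and the $\rho_i$ are then bounded on every bounded subset of $J$. On such a subset, the second identity in \eqref{eq:int} keeps each $\rho_i$ away from zero, so the solution stays in a compact subset of $\mathcal{O}$. It follows that $J=\mathbb{R}$.

Now \eqref{eq:bounds} shows that $\lambda$ is positive and bounded on $\mathbb{R}$. As $\lambda''=(1-\kappa^2)\lambda$, it is also convex or concave, and hence constant. This contradicts $\lambda'(0)\neq0$.
\end{proof}

\begin{theorem}\label{thm:general}
A submanifold $\Sigma^m$ of $\mathbb{S}^n\times M^k(c)$, with $m\geq2$ and $c\leq0$, is proper-biharmonic and pmc if and only if it is locally the product of a proper-biharmonic pmc submanifold of $\mathbb{S}^n$ and a minimal submanifold of $M^k(c)$. In this case $|H|\in\big(0,\frac{m-2}{m}\big]\cup\big\{\frac{m-1}{m},1\big\}$.
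\end{theorem}

\begin{proof}
If $\Sigma^m$ is proper-biharmonic and pmc, then Lemmas \ref{lem:W} and \ref{lem:flat} show that $W=0$ and that \eqref{eq:hyp} holds. The equivalence now follows from Proposition \ref{prop:split} and Remark \ref{rem:product}. We have $|H|=\frac{\ell}{m}|H_1|$, with $|H_1|\leq1$. If $\ell\leq m-2$, this gives $|H|\leq\frac{m-2}{m}$. If $\ell\in\{m-1,m\}$, we argue as in the proof of Theorem \ref{thm:gap}.
\end{proof}

\begin{remark}\label{rem:positive}
The splitting fails for every $c>0$. Indeed, the graph of a homothety $\mathbb{S}^{m+1}\to M^{m+1}(c)$ is a round sphere, totally geodesic in the product. A proper-biharmonic small hypersphere of this graph is therefore a proper-biharmonic pmc submanifold of $\mathbb{S}^{m+1}\times M^{m+1}(c)$. Both $dx$ and $dy$ have rank $m$ on it, so it is not locally a product.
\end{remark}

\end{document}
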